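\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ca}{\mathrm{Ca}\mathbb{P}^2}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
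\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonnegative curvature on stable bundles]{Nonnegative curvature on stable bundles over locally homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any real or complex vector bundle over a closed locally homogeneous manifold of positive sectional curvature, or over a positively curved Bazaikin space, has a complete metric of nonnegative sectional curvature once a large trivial bundle is added to it. This covers all spherical space forms, and it settles the case of the Berger space $B^{13}$. For a simply connected compact symmetric space of any rank, we show that the stable classes which occur as its normal bundle, when it is a soul, are exactly the homogeneous ones.
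\end{abstract}

\maketitle

\section{Introduction and statement of results}

The topology of a complete open manifold of nonnegative curvature is governed by the following result of Cheeger and Gromoll.

\begin{thm*}[The Soul Theorem \cite{CG}]
A complete open manifold of nonnegative sectional curvature is diffeomorphic to the normal bundle of a closed totally convex submanifold, its soul.
\end{thm*}

Which bundles arise in this way is largely unknown. There are obstructions when the base has infinite fundamental group \cite{OW}, \cite{BK}, whereas every bundle over a sphere of dimension at most five does arise \cite{GrZ}. We are concerned with the stable form of the problem.

\medskip
\noindent\textbf{Question:} Given a vector bundle $E$ over a closed nonnegatively curved manifold, is there a trivial bundle $k$ for which $E\oplus k$ has a complete metric of nonnegative curvature?
\medskip

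Rigas \cite{Ri} showed that the answer is yes over spheres. Gonz\'alez-\'Alvaro \cite{GA} extended this to the compact rank one symmetric spaces, using $K$-theory to find a homogeneous bundle in each stable class. The strongest result for positively curved homogeneous bases has been the following.

\begin{thm*}[Gonz\'alez-\'Alvaro and Zibrowius \cite{GZ1}]
The answer is yes over every simply connected compact homogeneous space of positive curvature, with the possible exception of the Berger space $B^{13}=\SU(5)/\Sp(2)\cdot S^1$.
\end{thm*}

The same authors treated several other homogeneous spaces, and later the Eschenburg spaces \cite{GZ2}. Bases of cohomogeneity one are studied in \cite{AGZ}, and \cite{Sh} has recent results in fixed rank. We remove both the exception and the hypothesis on the fundamental group from the theorem above, and we require homogeneity only locally.

\begin{mainthm}
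Let $M$ be a closed connected locally homogeneous Riemannian manifold of positive sectional curvature, or one of the positively curved Bazaikin spaces. For every real or complex vector bundle $E$ over $M$ there is a trivial bundle $k$ such that $E\oplus k$ has a complete metric of nonnegative sectional curvature with the zero section as a soul. If $M$ is locally symmetric or a Bazaikin space, the soul can be taken isometric to $M$.
\end{mainthm}

The theorem applies to every spherical space form, homogeneous or not, and to all free isometric quotients of the Aloff--Wallach and Berger spaces by finite groups. The proof does not need a classification of these quotients. For $B^{13}$ itself the precise statement is this.

\begin{thm}\label{thm:berger}
Every real vector bundle over $B^{13}$ is stably isomorphic to an $\SU(5)$-homogeneous bundle.
\end{thm}

This contradicts the assertion in \cite[Theorem 1.12]{GZ1} that the homogeneous bundles generate a subring of index two in $KO(B^{13})$. We find that the line bundles generate a subring of index two, and that the five-dimensional representation of $\Sp(2)$ gives a class outside it. Remark \ref{rem:check} confirms the decisive step by an independent route.

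The other natural way to extend \cite{GA} is to allow symmetric spaces of higher rank. Here we can say exactly what happens, provided that the soul keeps its symmetric metric. Call a vector bundle over a Riemannian manifold $S$ \emph{realizable} if it has a complete metric of nonnegative curvature for which the zero section is a soul and inherits the metric of $S$.

\begin{thm}\label{thm:symmetric}
Let $S$ be a simply connected compact symmetric space, $G$ the universal cover of $\Isom_0(S)$, and $E$ a real vector bundle over $S$.
\begin{enumerate}
\item Some $E\oplus k$ is realizable if and only if $E$ is stably isomorphic to a $G$-homogeneous bundle.
\item If no irreducible factor of $S$ has rank one, then $E$ itself is realizable if and only if it is isomorphic to a $G$-homogeneous bundle.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:group}
If a soul is isometric to a simply connected compact Lie group with a biinvariant metric, then its normal bundle is trivial.
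\end{cor}

For example, only one of the infinitely many stable classes over $\SU(3)$ contains a realizable bundle. The closest earlier result is due to Wilking \cite[Section 3]{Wi}, who analyzed souls that are Riemannian products and obtained the corollary for $\Sph^3\times\Sph^3$. The new part of Theorem \ref{thm:symmetric} is the irreducible case. The theorem does not exclude metrics with a nonsymmetric soul, and the Question remains open for general simply connected bases.

Section \ref{sec:prelim} introduces locally homogeneous bundles. Section \ref{sec:spheres} proves a surjectivity statement in equivariant $K$-theory and deduces the Main Theorem for quotients of rank one symmetric spaces. Section \ref{sec:berger} deals with $B^{13}$ and the Bazaikin spaces, Section \ref{sec:flags} with the flag manifolds, and Section \ref{sec:rest} with the remaining quotients. Theorem \ref{thm:symmetric} and its corollary are proved in Section \ref{sec:symmetric}.

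\section{Stable classes and locally homogeneous bundles}\label{sec:prelim}

\subsection{$K$-theory}
For $\F=\R,\C,\Hq$ we let $K_\F$ stand for $KO$, $K$ and $KSp=KO^4$. Realification and complexification are denoted by $r$ and $c$. A compact Lie group $A$ as a subscript indicates the equivariant theory \cite{Se}, taken with compact supports on noncompact spaces, and $R(A)$ is the complex representation ring.

We use the Thom isomorphism \cite{At}: multiplication by the Thom class of a spin $A$-vector bundle is an isomorphism in $K_A^*$ if the rank is even, and in $KO_A^*$ if the rank is divisible by $8$. It commutes with restriction to closed subgroups.

The Main Theorem for a complex bundle follows from the Main Theorem for its realification. Complex $K$-theory will therefore serve only as a tool.

\subsection{Locally homogeneous bundles}\label{sub:lochom}
Let a compact simply connected Lie group $G$ act transitively, with finite kernel, on a simply connected manifold $X$. Let $\Gamma$ be a finite group of diffeomorphisms that acts freely on $X$ and normalizes the image of $G$. Then $\Gamma$ acts on $G$ by automorphisms, and $G\rtimes\Gamma$ acts on $X$. Put $M=X/\Gamma$.

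A vector bundle over $M$ is \emph{locally homogeneous} if it is the quotient by $\Gamma$ of a $G\rtimes\Gamma$-vector bundle over $X$. Such bundles generate a subgroup $\Hh_\F(M)\subset K_\F(M)$, and these subgroups are preserved by products, by $r$ and by $c$. For $\Gamma=1$ the next lemma is the criterion used in \cite{GA}.

\begin{lem}\label{lem:curv}
If the class of $E$ lies in $\Hh_\R(M)$, then some $E\oplus k$ is locally homogeneous. Every locally homogeneous bundle has a complete metric of nonnegative curvature with the zero section as a soul. The metric of the soul lifts to a $G$-invariant metric on $X$.
\end{lem}

\begin{proof}
Put $A=G\rtimes\Gamma$. Every $A$-vector bundle over $X$ is an equivariant summand of $X\times W$ for some representation $W$ of $A$ \cite[Proposition 2.4]{Se}. The bundle $X\times_\Gamma W$ has zero rational Pontryagin classes, so a multiple of it is stably trivial. Hence the stable classes of locally homogeneous bundles form a group, which gives the first claim.

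A locally homogeneous bundle has the form $(A\times W')/(\Gamma\times A_o)$, where $A_o$ is an isotropy group and $W'$ is an orthogonal representation of it. Give $A$ a biinvariant metric. The action is free and isometric, so the quotient has nonnegative curvature by O'Neill's formula. The rays issuing from a point of the zero section are the radial half-lines in the fibre. The supremum of their Busemann functions is the fibre norm, so the soul construction returns the zero section.
\end{proof}

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item If $\Hh_\C(X/\Gamma')=K(X/\Gamma')$ for every subgroup $\Gamma'\subset\Gamma$ of prime power order (including $\Gamma'=1$), then $\Hh_\C(M)=K(M)$.
\item If $\Hh_\C(M)=K(M)$, and $\Hh_\R(X/\Gamma')=KO(X/\Gamma')$ for some subgroup $\Gamma'$ of odd index, then $\Hh_\R(M)=KO(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:X/\Gamma'\to M$ be the covering. The direct image $\pi_!$ sends a $G\rtimes\Gamma'$-bundle $F$ over $X$ to the $G\rtimes\Gamma$-bundle $\bigoplus_{\gamma\in\Gamma/\Gamma'}\gamma_*F$, so it preserves local homogeneity. By the projection formula, the image of $\pi_!$ is an ideal. It contains an element of rank $[\Gamma:\Gamma']$.

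In (1), the Sylow subgroups therefore give an ideal inside $\Hh_\C(M)$ with an element of rank one. Such an element is a unit, because elements of rank zero are nilpotent. In (2), apply the same argument to the sum of the image of $\pi_!$ and the ideal $2KO(M)=rc\,KO(M)$.
\end{proof}

\begin{lem}\label{lem:planes}
Real vector bundles of rank at most two over $M$ are locally homogeneous.
\end{lem}

\begin{proof}
Line bundles come from characters of $\Gamma$. For a plane bundle $F$, fix a $G\rtimes\Gamma$-invariant metric on $X$. Choose a metric connection on $F$ whose curvature, a $2$-form with values in $\det F$, is harmonic. The pullback of $F$ to $X$ is an $\SO(2)$-bundle whose curvature is harmonic, hence $G$-invariant.

As $X$ is simply connected, the connection-preserving lifts of elements of $G$ form a central extension of $G$ by $\SO(2)$. Since $G$ is compact and simply connected, this extension has exactly one splitting. By uniqueness the splitting is compatible with $\Gamma$, so the action of $G\rtimes\Gamma$ lifts.
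\end{proof}

It is often convenient to work on a principal bundle over $X$. A \emph{lift} of $M$ is a pair $(Y,U)$ with the following properties. The compact Lie group $U$ acts on $G$ by automorphisms, $G\rtimes U$ acts on the closed manifold $Y$, and $U$ acts freely. Moreover $U$ has a closed normal subgroup $U_1$, commuting with $G$, such that $Y/U_1=X$ and $U/U_1=\Gamma$, compatibly with the actions. In this situation $\Hh_\F(M)$ is the image of the restriction map
$$K_{\F,G\rtimes U}(Y)\longrightarrow K_{\F,U}(Y)=K_\F(M).$$

\subsection{Positively curved homogeneous spaces}\label{sub:class}
Let $M$ be closed, locally homogeneous and positively curved, of dimension at least two. Its universal cover $X$ is compact, and it is homogeneous by \cite{Sin}. So $M=X/\Gamma$ with $\Gamma\subset\Isom(X)$ finite. By the classification of Berger, Wallach, Aloff--Wallach and B\'erard Bergery, in the form of \cite[Tables A and B]{WZ}, there are two possibilities. Either $\Isom_0(X)$ acts by one of the standard transitive actions on a rank one symmetric space, or $X=G/H$ is in the following table.

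\begin{center}
\begin{tabular}{c|c|c|c}
$X$ & $G$ & $H$ & $N(H)/H$\\ \hline
$W^6$ & $\SU(3)$ & $T^2$ & $S_3$\\
$W^{12}$ & $\Sp(3)$ & $\Sp(1)^3$ & $S_3$\\
$W^{24}$ & $F_4$ & $\Spin(8)$ & $S_3$\\
$W^7_{p,q}$, $p\geq q\geq1$ coprime & $\SU(3)$ & $\diag(z^p,z^q,\bar z^{p+q})$ & $S^1$, or $\SO(3)$ if $p=q$\\
$B^7$ & $\Sp(2)$ & $\Sp(1)_{\max}$ & $1$\\
$B^{13}$ & $\SU(5)$ & $\Sp(2)\cdot S^1$ & $1$
\end{tabular}
\end{center}

In the second case the image of $G$ is the only simple factor of $\Isom_0(X)$ of rank at least two, so $\Gamma$ normalizes it. An isometry that induces an inner automorphism of $G$ has the form $gH\mapsto agn^{-1}H$ with $a\in G$ and $n\in N(H)$. We call it \emph{inner}. Other isometries occur only for $G=\SU(3)$ and $\SU(5)$, and have the form $gH\mapsto a\bar gn^{-1}H$. For these two groups,
\begin{equation}\label{eq:outer}
\text{every involution of the form } gH\mapsto a\bar gH \text{ has a fixed point.}
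\end{equation}
Indeed, $a\bar a$ is scalar, and an antiunitary map with scalar square on a space of odd dimension is a real structure. Thus $a=b\bar b^{-1}$ for some $b\in G$, and $bH$ is fixed.

\section{Spheres, projective spaces and their quotients}\label{sec:spheres}

\subsection{Equivariant $K$-theory of spheres}
We write $S(V)$ for the unit sphere of a representation, or the sphere bundle of a vector bundle. Karoubi has described the groups $KO^*_A(V)$ by Clifford modules (see \cite{Kar}), but the Thom isomorphism is enough for our purpose.

\begin{prop}\label{prop:sphere}
Let $A=G\rtimes U$, where $G$ is compact and simply connected and $U$ is compact. For every orthogonal representation $V$ of $A$ and for $\F=\R,\C,\Hq$, the restriction map $K_{\F,A}(S(V))\to K_{\F,U}(S(V))$ is surjective.
\end{prop}

\begin{proof}
Write $h=K_\F$. The coefficients $h_A^*(\mathrm{pt})$ are sums of copies of $KO^*(\mathrm{pt})$, $K^*(\mathrm{pt})$ and $KSp^*(\mathrm{pt})$, so $h_A^1(\mathrm{pt})=0$. The unit disc and its boundary give an exact sequence
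$$h_A(\mathrm{pt})\longrightarrow h_A(S(V))\longrightarrow h^1_A(V)\longrightarrow0,$$
which maps to the same sequence for $U$. Restriction is surjective on the left-hand terms, since $U$ is a retract of $A$. It remains to prove that it is surjective on the right-hand terms.

Let $V'$ be the space $V$ with $A$ acting through the retraction $A\to U$. Then $h^1_A(V')\to h^1_U(V')$ is split surjective. The representation $8V'$ is spin. So is $V\oplus7V'$: it restricts on $U$ to $8V'$, and $H^i(BA,\Z_2)\to H^i(BU,\Z_2)$ is injective for $i\leq2$ because $G$ is $2$-connected. Both representations have dimension divisible by $8$. Their Thom classes give isomorphisms
$$h^1_A(V)\cong h^1_A(V\oplus8V')\cong h^1_A(V'),$$
which commute with restriction to $U$. Hence $h^1_A(V)\to h^1_U(V)$ is surjective.
\end{proof}

The next lemma is needed in Section \ref{sec:rest}. The freeness of $K_U^*(V)$, on which it rests, appears in \cite{Kar}.

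\begin{lem}\label{lem:twostep}
Let $V$ be an orthogonal representation of a compact Lie group $U$, of even dimension at least four. Let $\xi$ be a Euclidean $U$-vector bundle of even rank over $S(V)$, with a $U$-invariant orientation. Then the cokernel of $K_U(S(V))\to K_U(S(\xi))$ is torsion-free. If $U$ preserves the orientation of $V$, then $R(U)\to K_U(S(V))$ is surjective.
\end{lem}

\begin{proof}
If $\tilde U$ is a finite central extension of $U$, then $K^*_U$ is a natural direct summand of $K^*_{\tilde U}$ on $U$-spaces. So we may assume that $U$ acts on the unique spin structure of $\xi$, and that $V\oplus\sigma\oplus\R$ is spin, where $\sigma=\det V$.

The cokernel in question embeds in $K^1_U(\xi)\cong K^1_U(S(V))$. This group embeds in $K^0_U(V)$, because $K^1_U(\mathrm{pt})=0$. The representation $2(\sigma\oplus\R)$ is complex, so
$$K^i_U(V)\cong K^i_U\big(V\oplus2(\sigma\oplus\R)\big)\cong K^i_U(\sigma\oplus\R).$$
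If $\sigma$ is trivial, then $K^0_U(V)\cong R(U)$ and $K^1_U(V)=0$, which proves both claims. Otherwise $K^0_U(V)$ is the cokernel of $R(U)\to R(\ker\sigma)$. The image of this map is spanned by the $U$-invariant irreducible representations and by the sums of two distinct $U$-conjugate ones. So the cokernel is free.
\end{proof}

\subsection{Proof of the Main Theorem for quotients of rank one symmetric spaces}

\begin{prop}\label{prop:cross}
Let $X$ be a simply connected compact rank one symmetric space, $G$ the universal cover of $\Isom_0(X)$, and $\Gamma$ a finite group of isometries acting freely. Then $\Hh_\F(X/\Gamma)=K_\F(X/\Gamma)$ for $\F=\R,\C,\Hq$.
\end{prop}

\begin{proof}
For $X=\Sph^n$, apply Proposition \ref{prop:sphere} to the lift $(\Sph^n,\Gamma)$. For $X=\CP^n$, apply it to $(\Sph^{2n+1},U)$, where $U$ consists of the unitary and antiunitary maps that induce elements of $\Gamma$.

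The spaces $\HP^n$ with $n\geq2$ and $\Ca$ have connected isometry group and nonzero Euler characteristic, so $\Gamma=1$. For $\HP^n$ use the lift $(\Sph^{4n+3},\Sp(1))$. For $\Ca$, the cases $\F=\R,\C$ are proved in \cite[Section 6]{GA}. The case $\F=\Hq$ follows, since the cells have dimensions $0,8,16$ and tensoring with $\Hq$ therefore maps $KO(\Ca)$ onto $KSp(\Ca)$.
\end{proof}

Suppose now that $M$ falls under the first possibility of Section \ref{sub:class}. Each of the standard transitive actions preserves exactly one symmetric metric up to scale; see the description of the invariant metrics in \cite{Zi1}. The finite group $\Gamma$ normalizes $\Isom_0(X)$, so it preserves this metric. Proposition \ref{prop:cross} and Lemma \ref{lem:curv} now give the Main Theorem for $M$. The symmetric space is isotropy irreducible, so if $M$ is locally symmetric, the soul is isometric to $M$ after scaling.

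\section{The Berger space $B^{13}$ and the Bazaikin spaces}\label{sec:berger}

Let $q_1,\dots,q_5$ be odd integers with sum $q_0$. The group $D=(\Sp(2)\times S^1)/\pm(1,1)$ acts on $\SU(5)$ by
$$(a,z)\cdot g=\diag(z^{q_1},\dots,z^{q_5})\,g\,\diag(a,z^{q_0})^{-1}.$$
When the action is free, the quotient is the Bazaikin space $B_q$. The positively curved Bazaikin spaces are those with $q_i+q_j>0$ for all $1\leq i<j\leq5$. Their metrics are induced by a $D$-invariant metric of nonnegative curvature on $\SU(5)$; see \cite{Ba}, \cite{Zi2}. For $q=(1,\dots,1)$ the action is right multiplication by $\Sp(2)\cdot S^1$, and $B_q=B^{13}$.

\subsection{The manifold $\SU(5)/\Sp(2)$}\label{sub:N}
Each $B_q$ is the base of a principal circle bundle with total space $N=\SU(5)/\Sp(2)$. Let $\xi$ be the bundle of rank six over $\Sph^9=\SU(5)/\SU(4)$ associated with $\SU(4)=\Spin(6)\to\SO(6)$. Since $\Sp(2)=\Spin(5)$, we have $N=S(\xi)$. In particular $N$ is $4$-connected, with cohomology only in degrees $0,5,9,14$. Let $\nu$ be the bundle of rank five over $B_q$ associated with $D\to\Sp(2)/\pm1=\SO(5)$.

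\begin{lem}\label{lem:nu}
The pullback of $\nu$ to $N$ is not stably trivial.
\end{lem}

\begin{proof}
The real representation ring of $\Spin(9)$ is generated by the exterior powers of $\R^9$ and the spin representation $\Delta$ on $\R^{16}$. By Proposition \ref{prop:cross} it maps onto $KO(\Sph^9)=\Z\oplus\Z_2$. The exterior powers give stably trivial bundles. So the bundle $E_\Delta$ associated with $\Delta$ is not stably trivial, as is well known.

Restrict the action of $\Spin(10)$ on $\Sph^9$ to $\SU(5)$. As a representation of $\SU(4)$, the complexification of $\Delta$ is $\Lambda^*\C^4$. Thus $\Delta=\R^2\oplus\R^6\oplus r(\C^4)$, with trivial action on $\R^2$. The bundle associated with $\C^4$ is stably trivial, because $\C^4\oplus\C$ extends to $\SU(5)$. So $\xi$ is stably isomorphic to $E_\Delta$.

Let $\pi:N\to\Sph^9$ be the projection. As $\xi$ is spin, there is an exact Gysin sequence
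$$KO^{-6}(\Sph^9)\longrightarrow KO(\Sph^9)\xrightarrow{\ \pi^*\ }KO(N).$$
Its first term is $KO^{-6}(\mathrm{pt})\oplus KO^{-15}(\mathrm{pt})=0$. Therefore $\pi^*\xi$ is not stably trivial. Finally, $\pi^*\xi$ is the sum of a trivial line and the pullback of $\nu$.
\end{proof}

\begin{rem}\label{rem:check}
The pullback of $\nu$ is stably the tangent bundle of $N$, so the lemma says that $N$ is not stably parallelizable. This also follows from the criterion of Singhof and Wemmer, in the form given in their erratum \cite{SW}. Write $R(\Sp(2))=\Z[u,v]$ with $u=\C^4-4$ and $v=\C^5-5$. If $N$ were stably parallelizable, the criterion would place $\Ad_{\Sp(2)}-10=u^2+8u-v$ in the ideal generated by the restrictions of self-conjugate elements of rank zero of $R(\SU(5))$. These restrictions are squares modulo $2$, so they lie in $(2,u^2,v^2)$. The element $u^2+8u-v$ does not.
\end{rem}

\subsection{Proof of Theorem \ref{thm:berger}}
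Let $\lambda$ be the complex line bundle associated with the circle bundle $N\to B_q$. Put $x=c_1(\lambda)$ and $y=r(\lambda)-2$.

\begin{prop}\label{prop:KOB}
The group $KO(B_q)$ is generated by $1$, $y$, $y^2$ and $\nu$.
\end{prop}

\begin{proof}
Let $F^p\subset KO(B_q)$ consist of the classes that vanish on the $(p-1)$-skeleton. For $p>0$, the Atiyah--Hirzebruch spectral sequence exhibits $F^p/F^{p+1}$ as a subquotient of $H^p(B_q,\pi_p(BO))$. Only $p=1,2,4,8,9,10,12$ can contribute.

The classifying map $B_q\to\CP^\infty$ of $\lambda$ is $5$-connected. Together with Poincar\'e duality, this shows that the groups for $p=1,10,12$ vanish and that the group for $p=9$ is $\Z_2$. Hence $|F^9|\leq2$.

By the Gysin sequence, the groups for $p=2,4,8$ are generated by $x$ modulo $2$, by $x^2$ and by $x^4$. Up to sign, these generators represent $y$, $2y$ and $y^2$. It is enough to check this in $\CP^\infty$. There it follows from $w_2(y)=x$ and $\ch(cy)=x^2+\cdots$, because $c$ is multiplication by $2$ on $\widetilde{KO}(\Sph^4)$ and an isomorphism on $\widetilde{KO}(\Sph^8)$.

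So $1$, $y$ and $y^2$ generate a subgroup of index at most two. All its elements become stably trivial on $N$, since $\lambda$ becomes trivial there. By Lemma \ref{lem:nu}, it does not contain $\nu$.
\end{proof}

Over $B^{13}$ the bundles $\lambda$ and $\nu$ are homogeneous. Thus $\Hh_\R(B^{13})=KO(B^{13})$, and Lemma \ref{lem:curv} gives Theorem \ref{thm:berger}.

\subsection{Proof of the Main Theorem for the Bazaikin spaces}
Assume that $q_i+q_j>0$ for $1\leq i<j\leq 5$. For an orthogonal representation $W$ of $D$, the bundle $(\SU(5)\times W)/D$ has nonnegative curvature and soul isometric to $B_q$, as in Lemma \ref{lem:curv}. The stable classes of these bundles form a monoid $\mathcal M$, which generates the group $\widetilde{KO}(B_q)$ by Proposition \ref{prop:KOB}. We must show that $\mathcal M$ has inverses.

Identify $H^*(B_q,\Q)$ with the $\Sp(2)\times S^1$-equivariant cohomology of $\SU(5)$. The character $z$ has first Chern class $\pm x/2$. Multiplication by $g\in\SU(5)$ identifies the equivariant bundles with fibres $\C^4\oplus z^{q_0}$ and $z^{q_1}\oplus\dots\oplus z^{q_5}$. Hence
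$$\ch_2(\C^4)=\frac18\Big(\sum_{i=1}^5q_i^2-q_0^2\Big)x^2=-\frac{s}{4}\,x^2,\qquad\text{where } s=\sum_{1\leq i<j\leq5}q_iq_j.$$
Since $c(\nu)\oplus1=\Lambda^2\C^4$, we obtain $p_1(\nu)=2\ch_2(\C^4)=-sx^2/2$.

We claim that $s>0$. This is clear if all $q_i$ are positive. Otherwise we may assume that $q_1=-m<0$, so that $q_i>m$ for $i\geq2$, and then
$$2s=\sum_{i\geq2}q_i\Big(\sum_{j\geq2,\ j\neq i}q_j-2m\Big)>0.$$
As $p_1(r\lambda)=x^2$, the homomorphism $p_1:\widetilde{KO}(B_q)\to\Z x^2$ takes both signs on $\mathcal M$. Its kernel is finite, because $H^8(B_q,\Z)$ is finite \cite{Ba}. Given $\alpha\in\mathcal M$, we can therefore find $j\geq1$ and $\beta\in\mathcal M$ such that $j\alpha+\beta$ has finite order $n$. Then $-\alpha=(nj-1)\alpha+n\beta$ lies in $\mathcal M$, as required.

\section{The flag manifolds}\label{sec:flags}

Let $X=G/H=W^{3d}$ with $d=2,4,8$. Each transposition $\tau\in S_3=N(H)/H$ acts as the antipodal map on the fibres of one of the three fibrations
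$$\Sph^d=L/H\longrightarrow X\longrightarrow B=G/L,\qquad B=\CP^2,\ \HP^2,\ \Ca.$$
In particular $\tau$ reverses orientation.

\subsection{Free isometries}

\begin{lem}\label{lem:flagquot}
If $\Gamma\neq1$, then $\Gamma$ is generated by a transposition.
\end{lem}

\begin{proof}
By Synge's theorem, $\Gamma=\{1,\gamma\}$ and $\gamma$ reverses orientation. Suppose first that $d=2$ and $\gamma(gH)=a\bar gn^{-1}H$. Complex conjugation reverses orientation and commutes with $S_3$. So $n$ gives an even permutation whose square is trivial. Then $n\in H$, which contradicts \eqref{eq:outer}.

Hence $\gamma=a\tau$, where $\tau$ is a transposition, $a\in G$, and $a^2$ acts trivially. Suppose that $a$ acts nontrivially. As $H$ has maximal rank, we may conjugate $a$ into $H$. The tangent space at $eH$ is the sum of the tangent spaces of the three fibres, and $N(H)$ permutes these summands transitively. After a further conjugation, $a$ therefore acts nontrivially on the fibre $\Sph^d$ through $eH$ that belongs to $\tau$. A nontrivial orthogonal involution sends some point to its antipode, so $\gamma$ has a fixed point. This contradiction shows that $\gamma=\tau$.
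\end{proof}

\subsection{Proof of the Main Theorem for $W^{12}$, $W^{24}$ and their quotients}
Let $d=4$ or $8$. By Lemma \ref{lem:flagquot} we have $M=G\times_LF$, where $F$ is $\Sph^d$ or $\RP^d$ and $L$ acts on $F$ through $\Spin(d+1)$. Identify each $KO^{4i}$ with $KO$ or $KSp$. By Proposition \ref{prop:cross}, every class in $KO^{4i}(B)$ is a difference of homogeneous bundles. By the same proposition, every class in $KO^{4i}(F)$ is a difference of $L$-vector bundles, and so it is the restriction of a difference of homogeneous bundles over $M$.

Let $B_0\subset B_1=\Sph^d\subset B_2=B$ be the skeleta, $M_j$ their preimages, and $B_{-1}=M_{-1}=\emptyset$. Let $u_j\in KO^{dj}(B_j,B_{j-1})$ be the suspension of $1$. Since $KO^{1-d}(\mathrm{pt})=0$, the class $u_1$ extends to a class $z\in\widetilde{KO}{}^d(B)$. The square of a generator of $H^d(B,\Z)$ generates $H^{2d}(B,\Z)$. So $z^j$ restricts on $B_j$ to the image of $\pm u_j$, for $j=0,1,2$.

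The fibration is trivial over each cell, whence $KO(M_j,M_{j-1})=u_j\cdot KO^{-dj}(F)$. Suppose that $\alpha\in KO(M)$ vanishes on $M_{j-1}$. Then there is a difference of homogeneous bundles $\beta\in KO^{-dj}(M)$ such that $\alpha-z^j\beta$ vanishes on $M_j$. Taking $j=0,1,2$ in turn gives $\Hh_\R(M)=KO(M)$, and Lemma \ref{lem:curv} applies.

\section{The remaining quotients}\label{sec:rest}

In this section $X$ is $W^6$, $W^7_{p,q}$, $B^7$ or $B^{13}$.

\subsection{Fundamental groups}

\begin{lem}\label{lem:groups}
\begin{enumerate}
\item If $X=B^{13}$, then $\Gamma$ has odd order, and hence consists of inner isometries.
\item If $X=B^7$ and $\Gamma\subset\SO(5)$ has prime power order, then $\Gamma$ is conjugate into $\SO(4)$.
\item If $\dim X\leq7$ and $\Gamma$ is a $2$-group, then $\Gamma$ has a cyclic subgroup of index at most two that acts trivially on $H^2(X,\Z)$.
\end{enumerate}
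\end{lem}

\begin{proof}
(1) An inner involution comes from an involution of $\SU(5)$. The latter is conjugate into $\Sp(2)$, so it has a fixed point. All other involutions have fixed points by \eqref{eq:outer}.

(2) A group of odd order fixes a nonzero vector in $\R^5$, so let $\Gamma$ be a nontrivial $2$-group. The involution $\diag(-1,-1,1,1,1)$ is conjugate into the isotropy group $\SO(3)$. Every involution in $\Gamma$ is therefore conjugate to $\diag(-1,-1,-1,-1,1)$. The product of two distinct commuting involutions of this type is of the excluded type. Since the centre of $\Gamma$ contains an involution $\iota$, there is no other one.

So $\Gamma$ preserves the splitting $\R^5=\R^4\oplus\R$ into eigenspaces of $\iota$. An element that reverses the line has determinant $-1$ on $\R^4$, and hence fixes a nonzero vector of $\R^4$. This is impossible, because $\iota$ is one of its powers.

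(3) For $W^6$ take the trivial subgroup. For $B^7$ we have just seen that $\Gamma$ has at most one involution. So it is cyclic or generalized quaternion, and the claim follows since $H^2(B^7,\Z)=0$.

Let $X=W^7_{p,q}$. The maps $gH\mapsto agn^{-1}H$ form a connected group $I$, so they act trivially on cohomology. The subgroup $\Gamma_0=\Gamma\cap I$ has index at most two. All involutions of $\SU(3)$ are conjugate into $H$, so $\Gamma_0$ meets the image of $G$ trivially. If $p\neq q$, then $\Gamma_0$ embeds in a circle and is cyclic.

The space $W^7_{1,1}$ is the oriented frame bundle of $\Lambda^2_-\CP^2$, and $\Gamma\subset\Isom(\CP^2)\times\SO(3)$. The projection $\rho:\Gamma\to\SO(3)$ is injective on $\Gamma_0$, so we are done if its image is cyclic. Otherwise the image is dihedral, and either $\rho$ is injective or $\Gamma=\Gamma_0\times\ker\rho$. In both cases $\Gamma$ is generated by involutions $(a,b)$ with $b\neq1$. If $a\neq1$, then $a$ fixes a surface in $\CP^2$ and acts on the fibres of $\Lambda^2_-$ over it by rotations through $\pi$. These are conjugate to $b$, so $(a,b)$ fixes a frame. Hence $a=1$ for all generators. Thus $\Gamma$ is a dihedral subgroup of $\SO(3)\subset I$, and it has a cyclic subgroup of index two.
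\end{proof}

\subsection{Complex bundles}
For $\Gamma=1$ the following is contained in \cite{GZ1}.

\begin{prop}\label{prop:complex}
$\Hh_\C(M)=K(M)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:transfer} we may assume that $\Gamma$ has prime power order. In each case we give a lift $(Y,U)$ with $Y=S(\xi)\to S(V)$ as in Lemma \ref{lem:twostep}.

\begin{itemize}
\item $G=\SU(3)$. Let $Y=G$, and let $U$ consist of the maps $g\mapsto agn^{-1}$ and $g\mapsto a\bar gn^{-1}$ that induce elements of $\Gamma$. Every $n$ that occurs lies in $\mathrm S(\mathrm U(2)\times\mathrm U(1))$; for $W^6$ this holds by Lemma \ref{lem:flagquot}, after renumbering the coordinates. Projection to the last column is a principal $\SU(2)$-bundle over $S(\C^3)$, and it is equivariant for an orthogonal action of $G\rtimes U$ on $V=\C^3$. On the fibres, $U$ acts by translations composed with automorphisms of $\SU(2)$. These are orientation-preserving isometries of $\Sph^3$, so the associated bundle $\xi$ of rank four is as required.

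\item $G=\Sp(2)$. Let $Y=G$, and let $U$ consist of the maps $g\mapsto agh^{-1}$, with $h\in H$, that induce elements of $\Gamma$. By Lemma \ref{lem:groups} we may assume that $a\in\Sp(1)\times\Sp(1)$. Projection to the first row is a principal $\Sp(1)$-bundle over $S(\Hq^2)$, and we obtain $\xi$ as before.

\item $G=\SU(5)$. Let $Y=N=S(\xi)\to S(\C^5)$, as in Section \ref{sub:N}. Let $U$ be generated by the left translations that induce elements of $\Gamma$ and by the right translations by $\diag(z,z,z,z,\bar z^4)$. These matrices centralize $\SU(4)$, so $U$ acts on $\xi$.
\end{itemize}

The image of $K_U(S(V))\to K_U(Y)=K(M)$ lies in $\Hh_\C(M)$. In the first case this follows from Proposition \ref{prop:sphere}. In the other two, $U$ preserves the orientation of $V$. By Lemma \ref{lem:twostep} the image then comes from representations of $U$, and these extend to $G\rtimes U$.

The cokernel is torsion-free by Lemma \ref{lem:twostep}, so it suffices to show that it is a torsion group. The algebra $H^{\mathrm{even}}(X,\Q)$ is generated in degree two, so line bundles span $K(X)\otimes\Q$. Since $Y$ is $2$-connected, they come from characters of $U_1$. Their direct images on $M$ come from the induced representations of $U$. Finally, the direct image $K(X)\otimes\Q\to K(M)\otimes\Q$ is onto, because its image is an ideal with an element of nonzero rank.
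\end{proof}

\subsection{End of the proof of the Main Theorem}
We pass to real bundles by adapting the low-dimensional arguments of \cite{GZ1} and \cite{GZ2} to manifolds that are not simply connected.

\begin{lem}\label{lem:lowdim}
Let $M$ be a closed connected manifold of dimension at most seven, orientable if the dimension is seven. Suppose that $H^3(M',\Z)=0$ for some connected covering $\pi:M'\to M$ of degree at most two. Then $KO(M)$ is generated by $rK(M)$ and the bundles of rank at most two.
\end{lem}

\begin{proof}
After subtracting line bundles, we may assume that a given class $\alpha$ has rank zero and $w_1(\alpha)=0$. Let $\beta$ be the integral Bockstein. We first arrange that $\beta w_2(\alpha)=0$, which is automatic if $M'=M$.

If $\pi$ has degree two, consider the sequence of local systems $0\to\Z\to\pi_*\Z\to\Z^-\to0$. Summation over the fibres maps it to $0\to\Z\to\Z\to\Z_2\to0$. So its connecting map $H^2(M,\Z^-)\to H^3(M,\Z)$ is reduction modulo $2$ followed by $\beta$. This map is onto, since $H^3(M',\Z)=0$. Every class in $H^2(M,\Z^-)$ is the twisted Euler class of a plane bundle. Thus $\beta w_2(\alpha)=\beta w_2(F)$ for some plane bundle $F$, and we subtract $F-\det F-1$ from $\alpha$.

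Now $w_2(\alpha)$ has an integral lift. Subtracting an oriented plane bundle, we may assume that $\alpha$ is spin. The map $p_1/2:B\Spin\to K(\Z,4)$ is $8$-connected, so the stable class of $\alpha$ is determined by an element $e\in H^4(M,\Z)$. The only obstruction to writing $e=-c_2(F')$ for a complex bundle $F'$ with $c_1(F')=0$ comes from the first $k$-invariant of $B\SU$. It is a $2$-torsion element of $H^7(M,\Z)$, hence zero. Then $\alpha$ is stably $rF'$.
\end{proof}

We can now show that $\Hh_\R(M)=KO(M)$. By Proposition \ref{prop:complex} and Lemma \ref{lem:transfer}(2), we may assume that $\Gamma$ is a $2$-group. If $X=B^{13}$, then $\Gamma=1$ by Lemma \ref{lem:groups}, and Proposition \ref{prop:KOB} applies.

In the other cases, let $C\subset\Gamma$ be the cyclic subgroup from Lemma \ref{lem:groups}(3). The groups $H^3(C,\Z)$, $H^1(C,H^2(X,\Z))$ and $H^3(X,\Z)$ all vanish, so the spectral sequence of the covering gives $H^3(X/C,\Z)=0$. In dimension seven, $M$ is orientable by Synge's theorem. Hence Lemma \ref{lem:lowdim} applies. The generators it provides lie in $\Hh_\R(M)$, by Proposition \ref{prop:complex} and Lemma \ref{lem:planes}. With Lemma \ref{lem:curv}, this completes the proof of the Main Theorem.

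\section{Symmetric spaces of higher rank}\label{sec:symmetric}

\subsection{The normal curvature of a soul}
We need only one consequence of nonnegative curvature. It is known (compare \cite{OW} and \cite[Section 3]{Wi}), and we recall the short proof.

\begin{lem}\label{lem:flat}
The curvature of the normal connection of a soul vanishes on every tangent plane of zero sectional curvature.
\end{lem}

\begin{proof}
Let $u,v$ be tangent and $a,b$ normal to the soul, and put $\kappa(u,v)=\la R(u,v)v,u\ra$. Mixed planes have zero curvature \cite[Theorem 3.1]{CG}. As $R(\cdot,u)u$ is semidefinite, this gives $R(b,u)u=0$. Polarization and the Bianchi identity yield $R(u,v)b=2R(u,b)v$. If $\kappa(u,v)=0$, it follows that
$$0\leq\kappa(u+ta,v+tb)=3t^2\la R(u,v)b,a\ra+O(t^3).$$
Changing the sign of $a$ shows that $\la R(u,v)b,a\ra=0$. This is the normal curvature, because the soul is totally geodesic.
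\end{proof}

\subsection{Two algebraic lemmas}
In this subsection and the next, $S=G/K$ is irreducible of rank at least two, with Cartan decomposition $\fg=\fk\oplus\fp$. Its flat planes are spanned by commuting vectors of $\fp$. The first lemma is a standard application of Simons' holonomy theorem.

\begin{lem}\label{lem:forms}
A $2$-form on $\fp$ that vanishes on all commuting pairs factors through the bracket $\Lambda^2\fp\to\fk$.
\end{lem}

\begin{proof}
Write the form as $\la Tu,v\ra$ with $T$ skew. The normal space at $u$ of the orbit $\Ad_Ku$ is $\{v:[u,v]=0\}$. So the vector field $u\mapsto Tu$ is tangent to all orbits. Thus $T$ lies in the Lie algebra of $K'$, the identity component of the group of orthogonal maps that preserve each orbit.

The compact group $K'$ acts irreducibly, and its Lie algebra contains all curvature operators $R(u,v)$ of $S$. It is not transitive on the unit sphere, since the rank is at least two. Simons' theorem \cite{Sim} says that under these conditions $K'$ preserves $R$. Hence $T$ extends to a derivation of $\fg$ that preserves $\fk$ and $\fp$. Then $T=\ad_w$ for some $w\in\fk$, and $\la Tu,v\ra=\la w,[u,v]\ra$.
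\end{proof}

Consider the graded Lie algebra
$$\fn=\fp t\oplus\fk t^2\oplus\fp t^3\oplus\fk t^4\oplus\cdots\subset\fg[t].$$

\begin{lem}\label{lem:quadratic}
The algebra $\fn$ is the quotient of the free Lie algebra on $\fp t$ by the ideal generated by the kernel of the bracket $\Lambda^2\fp\to\fk$.
\end{lem}

\begin{proof}
Generators and relations of a positively graded Lie algebra are given by $H_1$ and $H_2$. We must show that $H_1(\fn)$ lies in degree one and $H_2(\fn)$ in degree two, and we may complexify.

By \cite[Theorems 8.5 and 8.6]{Kac}, $\fn\otimes\C$ is the part of positive degree of an affine Kac--Moody algebra, graded by giving degree $1$ to some \emph{marked} simple roots and degree $0$ to the others. If $\fg$ is simple, there are three possibilities:
\begin{itemize}
\item an untwisted diagram with two marked nodes of label $1$;
\item an untwisted diagram with one marked node of label $2$;
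\item a diagram twisted of order two with one marked node of label $1$.
\end{itemize}
The unmarked nodes form the diagram of $[\fk,\fk]$. If instead $S$ is a simple Lie group with Lie algebra $\fg_1$, then $\fn\cong t\fg_1[t]$, and only the affine node of the untwisted diagram is marked.

By the theorem of Garland and Lepowsky \cite[Theorem 8.6]{GL}, the irreducible summands of $H_m(\fn\otimes\C)$ correspond to the Weyl group elements of length $m$ whose $m$ inversion roots all have positive degree. The degree of a summand is the degree of the sum of these roots. So $H_1$ lies in degree one.

For $m=2$ the roots are $\alpha_i$ and $\alpha_j-a_{ij}\alpha_i$, where $\alpha_i$ is marked and $(a_{ij})$ is the Cartan matrix. The degree is $1+\deg\alpha_j-a_{ij}$. It exceeds two only if two marked nodes are adjacent, or a marked root is adjacent to a longer root, or the diagram is $A_1^{(1)}$. Tables Aff 1 and Aff 2 of \cite{Kac} show that this happens exactly in the following cases.

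\begin{center}
\begin{tabular}{c|c|c}
Diagram & Marked nodes & $S$\\ \hline
$A_n^{(1)}$ & two adjacent nodes & $\CP^n$\\
$B_n^{(1)}$ & the short node & $\Sph^{2n}$\\
$C_n^{(1)}$ & the neighbour of an end node & $\HP^{n-1}$\\
$D_{n+1}^{(2)}$ & an end node & $\Sph^{2n+1}$\\
$A_1^{(1)}$ & the affine node & $\Sph^3$
\end{tabular}
\end{center}

All of these spaces have rank one.
\end{proof}

\subsection{Connections that are flat on flat planes}
A principal bundle over $S$ is \emph{homogeneous} if the action of $G$ lifts to it and commutes with the structure group.

\begin{prop}\label{prop:rigid}
Let $P\to S$ be a principal bundle with compact connected structure group $Q$. Suppose that $P$ has a connection with dense holonomy group whose curvature vanishes on all flat planes. Then $P$ is homogeneous.
\end{prop}

\begin{proof}
The group $Q$ is a finite cover of a product of circles and centreless simple groups, and the holonomy group maps onto each simple factor. Circle bundles are homogeneous by Lemma \ref{lem:planes}. An action of $G$ passes to fibre products, and it lifts to finite covers because $G$ is simply connected. So we may assume that $Q$ is simple, centreless and equal to the holonomy group. Let $\fq$ be its Lie algebra.

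\smallskip
\emph{Step 1: an action of $\fn$.}
Let $\hat P$ be the pullback of $P$ to $G$, with the pulled-back connection and its curvature $\Omega$. For $u\in\fg$, let $\hat u$ be the horizontal lift of the left-invariant field $u$. Then $[\hat u,\hat v]=\widehat{[u,v]}-\Omega(u,v)$, where sections of $\ad\hat P$ are regarded as vertical fields. By Lemma \ref{lem:forms}, applied at each point to each component of $\Omega$, the map $u\wedge v\mapsto[\hat u,\hat v]$ vanishes on the kernel of $\Lambda^2\fp\to\fk$. By Lemma \ref{lem:quadratic}, the assignment $ut\mapsto\hat u$ for $u\in\fp$ extends to a homomorphism $\phi$ from $\fn$ to the $Q$-invariant vector fields on $\hat P$.

The field $\phi(f)$ projects to the left-invariant field $f(1)$, and $\phi$ is equivariant for the right action of $K$. Both statements hold because they hold on generators. The kernel of evaluation at $1$ is the ideal $\fj=(t^2-1)\fn$, which therefore acts by vertical fields. For each $g\in G$ we obtain a homomorphism of Lie algebras
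$$\phi_g:\fj\longrightarrow(\ad P)_{gK},\qquad\text{with }\phi_{gk}=\phi_g\circ\Ad_k\text{ for }k\in K.$$

\smallskip
\emph{Step 2: the maps $\phi_g$ are all zero or all surjective.}
First, $\fj$ is generated by its elements of degree at most five. Indeed, let $f\in\fj$ have leading term $wt^n$ with $n\geq6$. Then $(t^2-1)^2wt^{n-4}$ has the same leading term, and it is a sum of brackets of elements of $\fj$ of degrees $3$ and $n-3$. Induction on $n$ proves the claim. Let $f_1,\dots,f_m$ be generators.

Fix $g\in G$ and $u\in\fp$, and trivialize $\ad P$ by parallel transport along the geodesic $g\exp(su)K$. The maps $\phi_{g\exp(su)}$ become homomorphisms $\theta_s:\fj\to\fq$. The bracket of $\hat u$ with a vertical field is its covariant derivative, so
$$\frac{d}{ds}\theta_s(f)=\theta_s([ut,f])\qquad\text{for }f\in\fj.$$
Each $[ut,f_i]$ is a Lie polynomial in $f_1,\dots,f_m$. Hence the functions $\theta_s(f_i)$ solve a polynomial system of differential equations, and every $\theta_s(f)$ is real analytic in $s$. All its derivatives at $0$ lie in $\theta_0(\fj)$, so $\theta_s(\fj)\subset\theta_0(\fj)$. By symmetry, equality holds.

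The images of the $\phi_g$ are thus preserved by parallel transport along broken geodesics, and by approximation along all curves. The holonomy group acts irreducibly on $\fq$, which proves Step 2.

\smallskip
\emph{Step 3: the case $\phi_g=0$.}
Here $\phi$ factors through $\fn/\fj=\fg$, and its image spans a flat $K$-invariant connection on $\hat P$. Since $G$ is simply connected, there is a parallel section, which we view as a map $\sigma:G\to P$ over $S$. For $k\in K$ the section $g\mapsto\sigma(gk)$ is parallel too. Hence $\sigma(gk)=\sigma(g)\rho(k)$ for a homomorphism $\rho:K\to Q$, and $P\cong G\times_KQ$ is homogeneous.

\smallskip
\emph{Step 4: the case that $\phi_g$ is onto.}
If $\phi_g(f)=0$, then for all $f'\in\fj$ we have
$$[\phi_g(t^2f),\phi_g(f')]=[\phi_g(f),\phi_g(t^2f')]=0,$$
so $\phi_g(t^2f)=0$. Multiplication by $t^2$ therefore induces an endomorphism of $(\ad P)_{gK}$ that commutes with the adjoint representation. As $\fq$ is compact and simple, this endomorphism is a real scalar $\mu=\mu(g)$. The function $\mu$ is smooth and right $K$-invariant, and $\phi_g$ factors through $\fj/(t^2-\mu)\fj$.

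This quotient is nilpotent if $\mu=0$ or $\mu=1$. If $\mu<0$, evaluation at $\sqrt\mu$ identifies it with the noncompact simple algebra $\fk\oplus i\fp$. Neither can map onto $\fq$. So $\mu>0$ and $\mu\neq1$, and evaluation at $\sqrt\mu$ identifies the quotient with $\fg$.

We obtain surjective homomorphisms $\psi_g:\fg\to(\ad P)_{gK}$, smooth in $g$, with $\psi_{gk}=\psi_g\circ\Ad_k$. The map $\psi_g\circ\Ad_g^{-1}$ depends only on $gK$. Its kernel is constant, since it varies continuously among the finitely many ideals of $\fg$. Thus $\ad P$ is trivial as a bundle of Lie algebras. Since $Q=\operatorname{Aut}_0(\fq)$, the bundle $P$ is a component of the bundle of isomorphisms from $\fq$ to the fibres of $\ad P$. So $P$ is trivial, and in particular homogeneous.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetric} and Corollary \ref{cor:group}}
The symmetric metric is induced by a biinvariant metric on $G$. So homogeneous bundles are realizable, by the construction in Lemma \ref{lem:curv}. This gives both ``if'' statements.

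Conversely, let $E$ be realizable, and give it the normal connection of the soul. Write $S=S_1\times\dots\times S_n$ with irreducible factors, and fix $o\in S$. Let $Q_j$ be the closure of the holonomy group of $E$ over the slice $S_j$ through $o$. It is connected. Let $P_j\to S_j$ be the corresponding principal $Q_j$-bundle.

We now follow Wilking \cite[Section 3]{Wi}. By Lemma \ref{lem:flat}, the connection is flat on every product of curves $\gamma_j\subset S_j$ starting at $o$. Parallel transport along $(\gamma_1,\dots,\gamma_n)$ may therefore be carried out one factor at a time, in any order. Preceding $\gamma_j$ by a loop changes this transport by the holonomy of that loop. Hence the groups $Q_j$ commute, and
\begin{equation}\label{eq:product}
E\cong(P_1\times\dots\times P_n)\times_{Q_1\times\dots\times Q_n}E_o.
\end{equation}
By Lemma \ref{lem:flat} and Proposition \ref{prop:rigid}, the bundle $P_j$ is homogeneous whenever $S_j$ has rank at least two. This proves (2).

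For (1), decompose $E_o$ into irreducible representations of $Q_1\times\dots\times Q_n$. Each is either the realification of an external tensor product of complex representations, or the real form of an external tensor product of real and quaternionic representations. So the class of $E$ is obtained by sums, products and realification from $\F$-vector bundles associated with the $P_j$. Each of these lies in $\Hh_\F(S_j)$, by Proposition \ref{prop:rigid} in higher rank and by Proposition \ref{prop:cross} in rank one. Therefore $E\in\Hh_\R(S)$, and $E$ is stably homogeneous by Lemma \ref{lem:curv}. Applied to a realizable $E\oplus k$, this proves (1).

Finally, let $S$ be a Lie group. A homogeneous principal bundle over a simple factor is trivial, because the left translations act simply transitively. The only simple factor of rank one is $\Sph^3$, over which every principal $Q_j$-bundle is trivial. So all $P_j$ are trivial, and \eqref{eq:product} gives Corollary \ref{cor:group}.

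\end{document}
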